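\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
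\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{$p$-Adic wavelet bases with a spectral gap at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the orthonormal wavelet bases for $L^2(\bQ_p)$ with finitely
many generators whose Fourier transforms vanish near the origin. No decay,
no smoothness and no multiresolution structure are assumed. Each such basis
is the image of a compactly supported one under a unimodular Fourier
multiplier, comes from a multiresolution analysis of finite multiplicity,
and is described by a finite unitary matrix. The class contains bases which
are not modifications of the Haar basis.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Wavelet theory on the real line rests on a construction and on its converse.
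The construction, due to Y.~Meyer and S.~Mallat, produces orthonormal bases
from a multiresolution analysis (MRA). The converse, due to
P.~G.~Lemari\'e-Rieusset~\cite{LR} and P.~Auscher~\cite{Au}, says that every
wavelet basis with enough decay and smoothness is produced in this way.

The first $p$-adic wavelet basis was found by S.~V.~Kozyrev~\cite{Koz}. A
$p$-adic MRA was defined in~\cite{SS}. A.~Yu.~Khrennikov, V.~M.~Shelkovich
and M.~Skopina~\cite{KSS} made it a method for building bases, and they drew
attention to the general problem: what do all $p$-adic wavelet bases have in
common, and how can they all be constructed? The scaling functions
of~\cite{KSS} lead to the Haar MRA, and by~\cite{AES} so does every
orthogonal scaling test function. The strongest converse theorem known to us
is that of S.~Evdokimov and M.~Skopina~\cite{ES}: if the generators of an
orthonormal wavelet basis have compactly supported Fourier transforms, then
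the basis is obtained from a basis of the Haar MRA by elementary
modifications. (For generators without compact support see also~\cite{Ev}.)
Their argument starts from the highest frequency present in the generators,
and its conclusion fails when there is no highest frequency
(Example~\ref{ex2}). The real proofs do not apply either. They use
periodization over the shifts, and the $p$-adic shifts do not form a group.

In the present paper all restrictions at high frequencies are removed. We
assume only that the Fourier transforms of the generators vanish near the
origin, and we prove that {\em the generators are compactly supported up to a
unimodular Fourier multiplier}. It follows that the basis comes from an MRA
of finite multiplicity and that the number of generators is divisible by
$p-1$. All these bases are listed in Theorem~\ref{th-list}. Nothing similar
holds on $\bR$. The Fourier transforms of the Meyer and Journ\'e wavelets
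vanish near the origin, but no unimodular multiplier makes them compactly
supported, and the Journ\'e wavelet does not come from an MRA.

For test functions our assumption defines the Lizorkin space, on which
$p$-adic pseudo-differential operators are usually studied~\cite{AKS}. It
holds for all compactly supported generators and, by~\cite{ES}, for all
band-limited ones. In fact a formally weaker assumption suffices, see
Theorem~\ref{th-main}(i). We have {\em not} been able to decide whether it
holds for every orthonormal wavelet basis. The classification of all bases
is reduced here to that question, which remains open.

The proof uses the fact that the $p$-adic shifts are also real numbers. In
Section~\ref{s3} we attach to a basis a family of first order differential
operators on a union of real intervals. In Section~\ref{s4} a dimension count
in a von Neumann algebra shows that the long and the short intervals interact
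through a finite-dimensional space. In Section~\ref{s5} we show that this
interaction depends on only finitely many $p$-adic digits of the parameter.
Section~\ref{s6} treats compactly supported bases. The expansion in
Lemma~\ref{l-C}(b) is taken from~\cite{ES}. The passage to fibres is modelled
on~\cite{RoS}, and the opposition between compactness and contraction in
Section~\ref{s5} is in the spirit of~\cite{Fu}. Section~\ref{s6} adapts real
arguments from~\cite{BEJ},~\cite{CSS},~\cite{LR}.

We follow the notation of~\cite{VVZ}. The unit disc of $\bQ_p$ is denoted by
$\bZ_p$ and has Haar measure $1$. The Fourier transform is
$\widehat f(\xi)=\int\chi_p(\xi x)f(x)\,dx$, where
$\chi_p(x)=e^{2\pi i\{x\}_p}$. We regard $\Gamma=\bZ[1/p]$ as a subring of
both $\bQ_p$ and $\bR$. Inequalities between its elements, and the word
``discrete'', refer to the real or complex numbers. The standard set of
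shifts is $I_p=\Gamma\cap[0,1)$. Put $e(z)=e^{2\pi iz}$, so that
$\chi_p(x)=e(x)$ for $x\in\Gamma$. Since $\Gamma$ is dense in $\bQ_p$, it acts
ergodically: a measurable $\Gamma$-invariant function is constant almost
everywhere. Scalar products are linear in the first argument.

\section{Wavelet bases and multiresolution analysis}
\label{s2}

Set $T_bf=f(\cdot-b)$ and $Df=p^{1/2}f(p^{-1}\cdot)$. Then
$$
\widehat{T_bf}(\xi)=\chi_p(b\xi)\widehat f(\xi),\qquad
\widehat{Df}(\xi)=p^{-1/2}\widehat f(p\xi),\qquad DT_b=T_{pb}D.
$$

\begin{definition}
A vector-function $\Psi=(\psi^{(1)},\dots,\psi^{(r)})^T$ {\em generates an
orthonormal wavelet basis} (ONWB) if the functions $D^jT_a\psi^{(\nu)}$,
$j\in\bZ$, $a\in I_p$, $\nu=1,\dots,r$, form an orthonormal basis for
$L^2(\bQ_p)$.
\end{definition}

Thus the basis consists of the functions $T_bD^j\psi^{(\nu)}$ with
$b\in\Gamma$, $0\le b<p^j$. Let $V_k$ be the closed span of those with $j<k$.
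These spaces increase, their union is dense, their intersection is trivial,
and $V_{k+1}=DV_k$.

\begin{definition}
We say that $\Psi$ {\em comes from an MRA of multiplicity $N$} if there are
functions $\phi_1,\dots,\phi_N$ whose $I_p$-shifts form an orthonormal basis
for $V_0$.
\end{definition}

For $N=1$ this is the MRA of~\cite{SS},~\cite{KSS}. Two operations produce new
generators. First, for $m\ge0$ the $p^mr$ functions $T_lD^m\psi^{(\nu)}$,
$l=0,\dots,p^m-1$, generate the same basis as $\Psi$ (see~\cite{ES}). We
denote this vector-function by $\Psi^{[m]}$. Second, call a measurable
function $\mu$ a {\em multiplier} if $|\mu|=1$ and $\mu(p\xi)=\mu(\xi)$. The
unitary operator $\widehat f\mapsto\mu\widehat f$ commutes with $D$ and with
all $T_b$. So it preserves ONWBs and the property of coming from an MRA.

\begin{definition}
Let $\cF_+$ and $\cF_+'$ be the closed spans of the functions
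$D^j\psi^{(\nu)}$ and $D^jT_1\psi^{(\nu)}$, respectively, with $j\ge0$. The
{\em defect} of $\Psi$ is the rank of the difference of the orthogonal
projections onto $\cF_+$ and $\cF_+'$.
\end{definition}

\begin{theorem}
\label{th-main}
Let $\Psi$ generate an ONWB. The following conditions are equivalent:

{\rm(i)} the restrictions to $\bZ_p$ of the functions
$\widehat{\psi^{(\nu)}}(p^j\cdot)$, $j\ge0$, $\nu=1,\dots,r$, span a
finite-dimensional space;

{\rm(ii)} $\widehat\Psi=0$ almost everywhere in a neighbourhood of the origin;

{\rm(iii)} the defect of $\Psi$ is finite;

{\rm(iv)} $\widehat\Psi=\mu\widehat\Psi_0$, where $\mu$ is a multiplier and
$\Psi_0$ is compactly supported and generates an ONWB.
\end{theorem}

\begin{theorem}
\label{th-cons}
Under these conditions $r$ is divisible by $p-1$. For all large $m$ the
vector-function $\Psi^{[m]}$ comes from an MRA of multiplicity
$p^mr/(p-1)$, and up to a multiplier it is one of those listed in
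Theorem~{\rm\ref{th-list}}. Moreover,
$\int|\xi|_p^s\,|\widehat\Psi(\xi)|^2d\xi<\infty$ for some $s>0$.
\end{theorem}

Obviously (ii) implies (i). The implications (i)$\Rightarrow$(iii) and
(iii)$\Rightarrow$(iv) are Theorems~\ref{th-def} and~\ref{th-comp}. If (iv)
holds, then $|\widehat\Psi|$ is constant near the origin, and the constant is
zero by~\eqref{cald} below. This gives (ii). Theorem~\ref{th-cons} is proved
in Section~\ref{s6}.

\section{A real model of a $p$-adic basis}
\label{s3}

In Sections~\ref{s3}--\ref{s5}, $\Psi$ generates an ONWB. Let
$\ell^2=\ell^2(\bZ;\bC^r)$ and $(Su)_j=u_{j+1}$. Let $\pi_+$ and $\pi_-$ be the
projections of $\ell^2$ onto the coordinates $j\ge0$ and $j<0$. Put
$$
v_j(\xi)=\widehat{D^j\Psi}(\xi)=p^{-j/2}\widehat\Psi(p^j\xi),\qquad
v(\xi)=(v_j(\xi))_{j\in\bZ}.
$$
Then $v(p\xi)=p^{1/2}Sv(\xi)$ and $\int_{|\xi|_p=1}\|v(\xi)\|^2d\xi=r$, so
$v(\xi)\in\ell^2$ almost everywhere. Let $\cF$ be the closed span of all
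$D^j\psi^{(\nu)}$. We identify $u\in\ell^2$ with the function
$\sum\overline{u_{j,\nu}}D^j\psi^{(\nu)}\in\cF$, whose Fourier transform is
$\la v(\xi),u\ra$. Hence
\begin{equation}
\label{iso}
\int_{\bQ_p}|\la v(\xi),u\ra|^2\,d\xi=\|u\|^2,\qquad u\in\ell^2.
\end{equation}

\begin{lemma}
\label{l-C}
{\rm(a)} If $b,b'\in\Gamma$ and $-p^k<b-b'<p^j$, then
$$
\la T_bD^j\psi^{(\nu)},T_{b'}D^k\psi^{(\nu')}\ra
=\delta_{bb'}\delta_{jk}\delta_{\nu\nu'}.
$$

{\rm(b)} There is a unitary operator $C$ on $\ell^2$, commuting with $S$, such
that
\begin{equation}
\label{eq-C}
(Cv(\xi))_j=\chi_p(p^j\xi)\,v_j(\xi),\qquad j\in\bZ,
\end{equation}
for almost all $\xi$. The defect of $\Psi$ is the rank of
$\Delta=\pi_+-C^*\pi_+C$.

{\rm(c)} The functions $D^jT_1\psi^{(\nu)}$ form an orthonormal basis for
$\cF$, and the vector-function $\Psi(-\cdot-1)$ generates an ONWB.
\end{lemma}

\begin{proof}
(a) The shift by $-\min(b,b')$ takes both functions to elements of the basis.

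(b), (c) By (a), the functions $D^jT_1\psi^{(\nu)}=T_{p^j}D^j\psi^{(\nu)}$ are
orthonormal, and they are orthogonal to the basis elements
$T_bD^k\psi^{(\nu')}$ with $0<b<p^k$. So they belong to $\cF$, that is,
$D^jT_1\Psi=\sum_kC_{k-j}D^k\Psi$ with $r\times r$ matrices $C_k$. The operator
$C=(C_{k-j})_{j,k}$ commutes with $S$ and satisfies $CC^*=I$. Its symbol is a
square matrix, hence $C$ is unitary. The Fourier transform gives~\eqref{eq-C}.
The spaces $\cF_+$ and $\cF_+'$ correspond to $\pi_+\ell^2$ and
$C^*\pi_+\ell^2$. Finally, we have shown that the functions
$T_bD^j\psi^{(\nu)}$ with $0<b\le p^j$ form an orthonormal basis. The
reflection $x\mapsto-x$ turns it into the system generated by
$\Psi(-\cdot-1)$.
\end{proof}

We call $\xi$ {\em typical} if it belongs to a set of full measure, invariant
under the maps $\xi\mapsto p^k\xi+x$, $k\in\bZ$, $x\in\Gamma$, on which the
almost everywhere statements made so far are true. This set will be reduced
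countably many times. Since $C$ is unitary, for all typical $\xi,\eta$ we have
\begin{equation}
\label{star}
\sum_{j\in\bZ}\big(\chi_p(p^j(\xi-\eta))-1\big)\la v_j(\xi),v_j(\eta)\ra=0.
\end{equation}
Splitting $\Gamma$ into cosets of $\bZ$, we also obtain, with an absolute
constant $c$,
\begin{equation}
\label{sum}
\int_{\bZ_p}\sum_{x\in\Gamma}\frac{|g(\xi+x)|}{s^2+x^2}\,d\xi
\le\frac cs\,\|g\|_1,\qquad g\in L^1(\bQ_p),\quad s\ge1.
\end{equation}

Now let
$$
\cH=\bigoplus_{j\in\bZ}L^2\big((0,p^j);\bC^r\big),\qquad
E^\xi_x=\big(e(xt)\,v_j(\xi+x)\big)_{j\in\bZ},\quad x\in\Gamma.
$$
Here $(0,p^j)$ is a real interval with variable $t$. We call it the $j$-th
{\em edge}.

\begin{proposition}
\label{p-basis}
For almost all $\xi$ the vectors $E^\xi_x$, $x\in\Gamma$, form an orthonormal
basis for $\cH$. In particular,
\begin{equation}
\label{cald}
\sum_{j\in\bZ}|\widehat\Psi(p^j\xi)|^2=1\quad\text{almost everywhere.}
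\end{equation}
\end{proposition}

\begin{proof}
Since
\begin{equation}
\label{cov}
E_x^{\xi+x'}=e(-x't)\,E^\xi_{x+x'},\qquad x'\in\Gamma,
\end{equation}
it suffices to consider $\xi\in\bZ_p$. Let $f=\alpha(t)y$ and
$f'=\alpha'(t)y'$ be smooth and compactly supported inside the edges $j$ and
$k$, where $y,y'\in\bC^r$. The function
$\gamma(b)=\int\alpha(t)\overline{\alpha'(t-b)}\,dt$ is supported in
$(-p^k,p^j)$. Put $\widetilde\gamma(x)=\int\gamma(b)e(-xb)\,db$ and
$g=\la y,v_j\ra\la v_k,y'\ra\in L^1(\bQ_p)$. Then
$$
G(\xi):=\sum_{x\in\Gamma}\la f,E^\xi_x\ra\la E^\xi_x,f'\ra
=\sum_{x\in\Gamma}\widetilde\gamma(x)\,g(\xi+x).
$$
The Poisson summation formula, applied on each coset of $\bZ$ in $\Gamma$,
gives
$$
\int_{\bZ_p}\chi_p(\beta\xi)G(\xi)\,d\xi
=\sum_{b\in\bZ-\beta}\gamma(b)\int_{\bQ_p}\chi_p(-b\eta)g(\eta)\,d\eta,
\qquad\beta\in\Gamma.
$$
By Lemma~\ref{l-C}(a), the last integral equals
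$\delta_{b0}\delta_{jk}\la y,y'\ra$ whenever $\gamma(b)\ne0$. Hence
$G=\la f,f'\ra$ almost everywhere on $\bZ_p$. Taking a countable total set of
such functions, we see that for almost all $\xi$ the $E_x^\xi$ belong to $\cH$
and satisfy the Parseval identity. For $x\ne x'$ the number
$2\pi i(x-x')\la E^\xi_x,E^\xi_{x'}\ra$ is the sum~\eqref{star} for the points
$\xi+x$ and $\xi+x'$. So the vectors are orthogonal and have norms $0$ or $1$.
Now $\|E_0^\xi\|^2$ is the left-hand side of~\eqref{cald}. It cannot vanish on
a set of positive measure, because the wavelet system is complete.
\end{proof}

Let $P_k$ be the projection of $\cH$ onto the edges $j<k$, and put $P=P_0$,
$Q=I-P$. We have
\begin{equation}
\label{sigma}
\|PE_x^\xi\|^2=\sigma(\xi+x),\qquad
\sigma:=\sum_{j<0}|\widehat\Psi(p^j\cdot)|^2,\qquad
\int_{\bQ_p}\sigma=\frac r{p-1}.
\end{equation}
Define a self-adjoint operator $H^\xi$ by $H^\xi E_x^\xi=xE^\xi_x$. If
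$f\in\dom H^\xi$, its expansion converges in $\cH$ together with the termwise
derivative. So $f$ is absolutely continuous on each edge,
$H^\xi f=f'/2\pi i$, and the boundary values $f_j(0)$, $f_j(p^j)$ are
continuous in the graph norm. Integration by parts shows that smooth
functions compactly supported inside an edge belong to $\dom H^\xi$. The
unitary operator $(\cD f)_j(t)=p^{1/2}f_{j+1}(pt)$ satisfies
\begin{equation}
\label{dil}
\cD E^\xi_x=E^{p\xi}_{px},\qquad H^{p\xi}\cD=p\,\cD H^\xi,\qquad
\cD P_{k+1}=P_k\cD.
\end{equation}
We omit the superscript $\xi$ when no confusion can arise.

\section{Finiteness of the defect}
\label{s4}

Let $\Pi_n^\xi$ be the projection onto the closed span of the vectors
$E^\xi_x$ with $\xi+x\in p^{-n}\bZ_p$, and let
$\cR^\xi_{k,n}=\ker P_k\cap\ran\Pi^\xi_n$. These spaces consist of band-limited
vectors which vanish on all short edges. The next lemma provides many such
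vectors.

\begin{lemma}
\label{l-dense}
For almost all $\xi$ the union $\bigcup_n\cR^\xi_{0,n}$ is dense in $\ker P$.
\end{lemma}

\begin{proof}
The bounded measurable fields $A=(A^\xi)$ of operators on $\cH$ such that
$A^{\xi+x}=e(-xt)A^\xi e(xt)$, $x\in\Gamma$, form a von Neumann algebra. It
contains $P$ and $\Pi_n$. For $A\ge0$ set
$\Tr A=\int_{\bQ_p}\la A^\xi E^\xi_0,E^\xi_0\ra\,d\xi$. By~\eqref{cov},
$$
\la A^\xi E_0^\xi,E_x^\xi\ra=\la A^{\xi+x}E^{\xi+x}_{-x},E_0^{\xi+x}\ra.
$$
Taking squared moduli, summing over $x$ and integrating, we get
$\Tr A^*A=\Tr AA^*$. Thus $\Tr$ is a normal trace. It is faithful
by~\eqref{cov}, and $\Tr P<\infty$ by~\eqref{sigma}.

Let $P'\ge P$ be the projection onto the orthogonal complement of
$\bigcup_n\cR_{0,n}$. The operators $P'\Pi_n$ and $P\Pi_n$ have the same
kernel. By polar decomposition their range projections have equal traces, and
these do not exceed $\Tr P$. The range projections of $P'\Pi_n$ increase to
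$P'$. Hence $\Tr P'\le\Tr P<\infty$, and so $P'=P$.
\end{proof}

For $f\in\cH$ put $L_jf(s)=\int_0^{p^j}f_j(t)e^{-2\pi st}\,dt$. This is an
entire function of $s$.

\begin{lemma}
\label{l-rank}
There is $n_0\ge1$ such that, for almost all $\xi$ and all $k\in\bZ$,
$$
\{L_kf(s):f\in\cR^\xi_{k,k+n_0}\}=\bC^r
$$
for all $s$ outside a discrete set.
\end{lemma}

\begin{proof}
Let $\rho_n(\xi)$ be the maximum over $s\in\bC$ of the dimension of the space
$\{L_0f(s):f\in\cR^\xi_{0,n}\}$. By analyticity it is attained outside a
discrete set. By~\eqref{cov}, a shift of $\xi$ by an element of $\Gamma$ only
shifts $s$. So $\rho_n$ is constant almost everywhere. By Lemma~\ref{l-dense},
$\rho_{n_0}=r$ for some $n_0\ge1$. It remains to note that
$\cD^k\cR^\xi_{k,k+n_0}=\cR^{p^k\xi}_{0,n_0}$.
\end{proof}

\begin{theorem}
\label{th-def}
If condition {\rm(i)} of Theorem~{\rm\ref{th-main}} holds, then the defect of
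$\Psi$ is finite.
\end{theorem}

\begin{proof}
Let $d$ be the dimension in (i), and put
$$
\cZ=\{u\in\ell^2:\ \la v(\xi),u\ra=0\ \text{for almost all }\xi\in\bZ_p\}.
$$
The orthogonal complement $\cL$ of $\cZ\cap\pi_+\ell^2$ in $\pi_+\ell^2$ has
dimension $d$, and $\pi_+v(\xi)\in\cL$ for almost all $\xi\in\bZ_p$. We shall
prove that
\begin{equation}
\label{bound}
\dim\pi_-\cZ\le rn_0+d.
\end{equation}
This suffices. Indeed, regard $\cZ$ as the space of those functions in $\cF$
whose Fourier transforms vanish on $\bZ_p$. Then $\cZ\cap\cF_+$ has finite
codimension in both $\cZ$ and $\cF_+$. The vector-function $\Psi(-\cdot-1)$
also satisfies (i), and by Lemma~\ref{l-C}(c) its spaces $\cZ$ and $\cF_+$ are
the reflections of $\cZ$ and $\cF'_+$. So $\cZ\cap\cF'_+$ has finite
codimension in both $\cZ$ and $\cF_+'$. Hence $\cF_+\cap\cF'_+$ has finite
codimension in both $\cF_+$ and $\cF_+'$, and the defect is finite.

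Fix $n>n_0$. Let $\xi\in\bZ_p$, $s\ge p^n$, and set
$$
\cR(s)=\big\{(L_jf(s))_{j\ge-n}:\ f\in\cR^\xi_{-n,0}\big\}.
$$
The space $\cR^\xi_{-n,0}$ contains $\cR^\xi_{k,k+n_0}$ for
$-n\le k\le-n_0$, and the elements of the latter space vanish on the edges
$j<k$. By Lemma~\ref{l-rank} and triangularity,
\begin{equation}
\label{low}
\dim\cR(s)\ge r(n-n_0)\quad\text{for almost all }(\xi,s).
\end{equation}
On the other hand, $\ran\Pi_0^\xi$ is spanned by the $E_k$, $k\in\bZ$, and
$$
L_jE_k(s)=(1-e^{-2\pi sp^j})\,\frac{v_j(\xi+k)}{2\pi(s-ik)},\qquad j\ge0.
$$
So $\cR(s)$ lies in the space $\cA$ of the sequences $(u_j)_{j\ge-n}$ such that
$\big(u_j/(1-e^{-2\pi sp^j})\big)_{j\ge0}\in\cL$. We have $\dim\cA=rn+d$.

Next we construct linear forms which vanish on $\cR(s)$. For $u\in\ell^2$ put
$$
F(u)=\sum_{x\in\Gamma}\frac{\la u,v(\xi+x)\ra}{2\pi(s+ix)}\,E_x.
$$
By~\eqref{iso} and~\eqref{sum},
\begin{equation}
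\label{F}
\int_{\bZ_p}\|F(u)\|^2\,d\xi\le c\,\|u\|^2/s.
\end{equation}
Suppose first that $u$ has only one nonzero coordinate $u_k$. If $h$ is smooth
and compactly supported inside an edge, then
$$
\la F(u),2\pi sh-h'\ra=\Big\la u_k,\sum_x\la h,E_x\ra v_k(\xi+x)\Big\ra
=\la u_k,h_k(0)\ra=0.
$$
Hence $F(u)_j(t)=e^{-2\pi st}\gamma_j(u)$ with some $\gamma_j(u)\in\bC^r$. Let
$\varphi\in\cH$ be equal to $e^{-2\pi st}u_k$ on the edge $k$ and to zero on
the other edges. Comparing the coefficients of $\varphi$ and $F(u)$, we find
that $\|F(u)-\varphi\|=e^{-2\pi sp^k}\|F(u)\|$. By~\eqref{F} it follows that
\begin{equation}
\label{gamma}
\gamma_j(u)\to u_j\quad\text{in }L^2(\bZ_p;\bC^r)\text{ as }s\to\infty,
\qquad j\ge-n.
\end{equation}
By linearity and~\eqref{F}, for every $u\in\ell^2$ the vector $F(u)$ has the
same form for almost all $\xi$, and
$\int_{\bZ_p}\sum_{j\ge-n}|\gamma_j(u)|^2d\xi\le c'\|u\|^2$ uniformly in
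$s\ge p^n$. So~\eqref{gamma} holds for every $u\in\ell^2$.

If $u\in\cZ$, then $F(u)$ is orthogonal to $\ran\Pi_0^\xi$. Therefore
$$
\sum_{j\ge-n}\la L_jf(s),\gamma_j(u)\ra=\la f,F(u)\ra=0,
\qquad f\in\cR^\xi_{-n,0}.
$$
Take $M$ elements of $\cZ$ whose restrictions to $-n\le j<0$ are linearly
independent. By~\eqref{gamma} we can choose $(\xi,s)$ so that~\eqref{low} holds
and the corresponding vectors $(\gamma_j)_{-n\le j<0}$ are linearly
independent. We obtain $M$ independent linear forms on $\cA$ which vanish on
$\cR(s)$. Thus $M+r(n-n_0)\le rn+d$. As $n$ is arbitrary, \eqref{bound}
follows.
\end{proof}

\section{Bases of finite defect}
\label{s5}

In this section the space $\cE=\ran\Delta$ is finite-dimensional, and the
parameters $\xi,\xi',\xi_l$ are typical points of $\bZ_p$. The formula
$[\Delta u,\Delta u']=\la\Delta u,u'\ra$ defines a nondegenerate Hermitian
form on $\cE$. The symbol $\perp$ in $\cE$ refers to this form, and $|\cdot|$
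is the norm inherited from $\ell^2$. If $\cE=\{0\}$, only Lemma~\ref{l-glue}
and the last part of the proof of Theorem~\ref{th-comp} are needed.

Put $w(\eta)=\Delta v(\eta)$. By~\eqref{eq-C} and~\eqref{star},
\begin{equation}
\label{J}
\begin{split}
[w(\eta),w(\eta')]
&=\sum_{j<0}\big(\chi_p(p^j(\eta-\eta'))-1\big)\la v_j(\eta),v_j(\eta')\ra\\
&=-\sum_{j\ge0}\big(\chi_p(p^j(\eta-\eta'))-1\big)\la v_j(\eta),v_j(\eta')\ra.
\end{split}
\end{equation}
We write $w_x=w(\xi+x)$. Since $[w(\eta),y]=\la v(\eta),y\ra$ for $y\in\cE$,
formula~\eqref{iso} shows that $w$ is square integrable and is not almost
everywhere confined to a proper subspace of $\cE$. By~\eqref{sum} and
ergodicity we may therefore assume that
$\sum_x|w_x|^2/(1+x^2)<\infty$ and that the vectors $w_x$ span $\cE$. Thus
$$
y(f)=\sum_{x\in\Gamma}\la f,E_x\ra\,w_x
$$
is a map of $\dom H^\xi$ onto $\cE$, continuous in the graph norm.
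From~\eqref{J}, first for basis vectors and then by continuity, we get two
Green formulas:
\begin{align}
\label{G1}
[y(f),y(g)]&=2\pi i\big(\la PHf,g\ra-\la Pf,Hg\ra\big),
&&f,g\in\dom H^\xi,\\
\label{G2}
[y(f),y(g)]&=-2\pi i\big(\la QH^\xi f,g\ra-\la Qf,H^{\xi'}g\ra\big),
&&f\in\dom H^\xi,\ g\in\dom H^{\xi'}.
\end{align}
It is essential that~\eqref{G2} holds for different $\xi$ and $\xi'$. The
reason is that $\chi_p(p^j\xi)=\chi_p(p^j\xi')=1$ for $j\ge0$.

\begin{lemma}
\label{l-glue}
Let $x\in\Gamma$, $g\in\dom H^\xi$, $P(H^\xi-x)g=0$ and
$y(g)=\sum_lc_lw(\xi_l+x)$, the sum being finite. Then for some $c\in\bC$
$$
Pg+\sum_lc_l\,QE_x^{\xi_l}=cE_x^\xi,\qquad y(g)=cw_x.
$$
\end{lemma}

\begin{proof}
Let $h=\sum_lc_lQE^{\xi_l}_x$. By~\eqref{G1} and~\eqref{G2}, for all
$x'\in\Gamma$,
$$
2\pi i(x-x')\la Pg,E^\xi_{x'}\ra=[y(g),w_{x'}]
=-2\pi i(x-x')\la h,E^\xi_{x'}\ra.
$$
So $Pg+h=cE_x^\xi$. Then $P(g-cE^\xi_x)=0$, and~\eqref{G1} gives
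$[y(g)-cw_x,w_{x'}]=0$ for all $x'$.
\end{proof}

For $z\in\bC$ consider the boundary values of the solutions on the short edges
and on the long edges:
$$
Y(z,\xi)=\{y(f):P(H^\xi-z)f=0\},\qquad
Y_+(z,\xi)=\{y(f):Q(H^\xi-z)f=0\}.
$$
A subspace of $\cE$ is {\em Lagrangian} if it coincides with its orthogonal
complement. A subspace with a basis $y_1,\dots,y_q$ is {\em represented} by
its Pl\"ucker vector $y_1\wedge\dots\wedge y_q$.

\begin{lemma}
\label{l-weyl}
The form on $\cE$ has signature $(q,q)$ for some $q$, and the following hold.

{\rm(a)} For $\im z>0$ the space $Y(z,\xi)$ is negative definite, the space
$Y_+(z,\xi)$ is positive definite, and $\cE$ is their direct sum. The
projection $\Theta(z)$ onto $Y$ along $Y_+$ satisfies
\begin{equation}
\label{Theta}
\Theta(z)=\Theta(i)-\frac1{2\pi i}\sum_{x\in\Gamma}
\Big(\frac1{x-z}-\frac1{x-i}\Big)[\,\cdot\,,w_x]\,w_x.
\end{equation}

{\rm(b)} There is an entire function $\omega(\cdot,\xi)$ with values in
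$\bigwedge^q\cE\setminus\{0\}$ which represents $Y(z,\xi)$ for $\im z>0$ and
for all other $z$ outside a discrete set. For real $z$ it represents a
Lagrangian subspace. For $k\in\bZ$ the vectors $\omega(z+k,\xi)$ and
$\omega(z,\xi+k)$ are proportional.

{\rm(c)} For $\im z>0$ the space $Y_+(z,\xi)=Y_+(z)$ does not depend on $\xi$,
and $Y_+(z+1)=Y_+(z)$.
\end{lemma}

\begin{proof}
Let $z\notin\bR$. If $P(H-z)f=0$, then
$[y(f),y(f)]=-4\pi\im z\,\|Pf\|^2$ by~\eqref{G1}. If also $Pf=0$,
then~\eqref{G1} shows that $y(f)\perp\cE$, so $y(f)=0$. Thus $Y$ is definite.
By~\eqref{G2}, $Y_+$ is definite with the opposite sign. Any $g\in\dom H$ is
the sum of $(H-z)^{-1}Q(H-z)g$ and $(H-z)^{-1}P(H-z)g$. Hence
$\cE=Y\oplus Y_+$, and $\Theta(z)y(g)=y\big((H-z)^{-1}Q(H-z)g\big)$.
By~\eqref{G2},
$$
\la Q(H-z)g,E_x\ra=(x-z)\la Qg,E_x\ra-\frac1{2\pi i}[y(g),w_x],
$$
and~\eqref{Theta} follows.

By~\eqref{sum} and~\eqref{sigma}, $P(H-i)^{-1}$ is a Hilbert--Schmidt operator.
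By the analytic Fredholm theorem~\cite[Theorem~VI.14]{RS}, the operator
$K(z)=I+(i-z)P(H-i)^{-1}$ on $P\cH$ has a meromorphic inverse. Outside its
poles the map
$$
f\mapsto f-(H-i)^{-1}K(z)^{-1}P(H-z)f
$$
projects $\dom H$ onto $\ker P(H-z)$. So $Y(z,\xi)$ is the range of a
meromorphic operator function. Outside a discrete set it has a constant
dimension $q$ and a meromorphic Pl\"ucker vector. We make this vector entire
and nowhere zero by a scalar factor. Since $Y$ is maximal negative for
$\im z>0$ and maximal positive for $\im z<0$, the signature is $(q,q)$. For
real $z$ the form vanishes on $Y$ by~\eqref{G1}. By~\eqref{cov} we have
$Y(z+k,\xi)=Y(z,\xi+k)$, and the same holds for $Y_+$. Finally,
\eqref{G2} gives $Y_+(z,\xi)\perp Y_+(\bar z,\xi')$. Both spaces have
dimension $q$, so $Y_+(z,\xi)=Y_+(\bar z,\xi')^\perp$ for all $\xi,\xi'$.
\end{proof}

Let $\omega_+(z)$ represent $Y_+(z)$. Our aim is to show that $Y(z,\xi)$ does
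not depend on $\xi$ either, once $\xi$ is close to $0$. First we describe the
passage from one edge to the next.

For $f\in\dom H^\xi$ and $n\ge0$ put $y_n(f)=p^{-n/2}y(\cD^nf)$, where the
right-hand side is computed at the point $p^n\xi$. If $f=\sum c_xE_x$ is a
finite sum and $u=\sum c_xv(\xi+x)$, then
$$
y_n(f)=\Delta S^nu,\qquad f_j(0)=u_j,\qquad f_j(p^j)=(Cu)_j\quad(j\ge0).
$$
By the definition of $\Delta$ and by continuity, for all $f\in\dom H^\xi$,
\begin{equation}
\label{yn}
|y_n(f)|\le\Big(\sum_{j\ge n}|f_j(0)|^2\Big)^{1/2}
+\Big(\sum_{j\ge n}|f_j(p^j)|^2\Big)^{1/2}.
\end{equation}
Define a subspace of $\cE\oplus\cE$ by
$$
\cT(z)=\{(\Delta u,\Delta Su):\ u\in\ell^2,\ (Cu)_0=e(z)u_0\}.
$$
The map $u\mapsto(\Delta u,\Delta Su,u_0,(Cu)_0)$ has a finite-dimensional,
hence closed, range. So by continuity again,
\begin{equation}
\label{step}
(y_j(f),y_{j+1}(f))\in\cT(p^jz)\quad\text{if }(H-z)f=0
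\text{ on the edge }j\ge0.
\end{equation}

\begin{lemma}
\label{l-tau}
There is an entire $1$-periodic function $\tau(z)$, whose values are linear
operators on $\bigwedge^q\cE$, with the following properties for all $z$ in
the upper half-plane outside a discrete subset of $\bC$.

{\rm(a)} $\tau(z)\omega(z,\xi)$ is a nonzero multiple of $\omega(pz,p\xi)$.

{\rm(b)} The linear form $\nu\mapsto\tau(z)\nu\wedge\omega_+(pz)$ is a nonzero
multiple of $\nu\mapsto\nu\wedge\omega_+(z)$.

{\rm(c)} If $(y,y')\in\cT(z)$ and $y\wedge\nu=0$, then $y'\wedge\tau(z)\nu=0$
and $|\tau(z)\nu|\,|y|\le c_0|\nu|\,|y'|$, where $c_0$ is a constant.
\end{lemma}

\begin{proof}
Let $\im z>0$. For $(y,y')=(\Delta u,\Delta Su)\in\cT(z)$ we have
\begin{equation}
\label{mono}
[y,y]-[y',y']=|u_0|^2-|(Cu)_0|^2=(1-|e(z)|^2)|u_0|^2\ge0.
\end{equation}
Hence $\dim\cT(z)\le2q$. By~\eqref{dil} and~\eqref{step}, $\cT(z)$ contains two
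families of pairs. The solutions of $P_1(H-z)f=0$ give pairs with
$y\in Y(z,\xi)$ and {\em arbitrary} $y'\in Y(pz,p\xi)$. The solutions of
$Q(H-z)f=0$ give pairs with {\em arbitrary} $y\in Y_+(z)$ and
$y'\in Y_+(pz)$. So $\dim\cT(z)=2q$.

The space $\cT(z)$ is a linear image of the kernel of a finite matrix which
depends linearly on $e(z)$. Thus, outside a discrete set, it is represented by
a nonzero vector $\Omega(z)\in\bigwedge^{2q}(\cE\oplus\cE)$ which is a
polynomial in $e(z)$. Identify the top exterior powers with $\bC$ and define
$\tau(z)$ by
$$
\tau(z)\nu\wedge\nu'=\Omega(z)\wedge\nu\wedge\nu',
\qquad\nu,\nu'\in\textstyle\bigwedge^q\cE.
$$
On the right, $\nu$ and $\nu'$ are placed in the first and the second copy of
$\cE$. If they represent subspaces $N$ and $N'$, this number vanishes exactly
when $\cT(z)\cap(N\oplus N')\ne\{0\}$.

Let $\nu_0$ represent a $q$-dimensional subspace $N_0$. A linear form on
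$\bigwedge^q\cE$ which vanishes on the Pl\"ucker vectors of all subspaces
meeting $N_0$ nontrivially is a multiple of $\nu\mapsto\nu\wedge\nu_0$. (Extend
a basis of $N_0$ to a basis of $\cE$ and evaluate the form on the basis
multivectors.) Applying this to the two families, we get the proportionality
in (a) and (b). The factors are nonzero because, by~\eqref{mono} and
Lemma~\ref{l-weyl}(a), $\cT(z)$ meets $Y(z,\xi)\oplus Y_+(pz)$ trivially.

In (c) we may assume that $(y,y')$ is a unit vector. Write
$\Omega=(y,y')\wedge\Omega'$ with $|\Omega'|=|\Omega|$. Since $y\wedge\nu=0$,
we have $\Omega\wedge\nu=(0,y')\wedge\Omega'\wedge\nu$. Both assertions
follow, as $\Omega$ is bounded in the upper half-plane.
\end{proof}

Let $\cO$ be the field of meromorphic functions on $\bC$. Put
$\omega^*(z,\xi)=\overline{\omega(\bar z,\xi)}$, the conjugation being taken in
a fixed basis. Let $\cV_n$ be the smallest $\cO$-subspace of
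$\cO\otimes\bigwedge^q\cE$ which contains $\omega(\cdot,\xi)$ for almost all
$\xi\in p^n\bZ_p$. Define $\cW_n$ in the same way from
$\omega\otimes\omega\otimes\omega^*$. These finite-dimensional spaces decrease
with $n$. So there is $m\ge0$ such that
$$
\cV_n=\cV,\qquad\cW_n=\cW\qquad\text{for all }n\ge m.
$$
From now on $\xi,\xi',\xi_l$ belong to $B=p^m\bZ_p$, and we discard the null
set on which the above inclusions fail. Put
$$
\cV^0=\{\nu\in\cV:\ \nu(z)\wedge\omega_+(z)=0\ \text{for }\im z>0\}.
$$
By Lemma~\ref{l-weyl}(a), $\omega(\cdot,\xi)\notin\cV^0$.

An $\cO$-subspace $\cV$ determines complex subspaces $\cV(z)$ of the same
dimension which depend holomorphically on $z\in\bC$. Outside a discrete set
they are spanned by the values of any given basis. By Lemma~\ref{l-weyl}, the
families $\cV(z)$, $\cV^0(z)$, $\cW(z)$ have period $p^m$. Since
$\cV_{m+1}=\cV_m$ and $\cW_{m+1}=\cW_m$, Lemma~\ref{l-tau}(a),(b) shows that
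outside a discrete set
\begin{equation}
\label{onto}
\begin{gathered}
\tau(z)\cV(z)=\cV(pz),\qquad\tau(z)\cV^0(z)=\cV^0(pz),\\
\big(\tau(z)\otimes\tau(z)\otimes\overline{\tau(\bar z)}\big)\cW(z)=\cW(pz).
\end{gathered}
\end{equation}
The dimensions agree, so these maps are bijections.

We shall use the following remark twice. Suppose that a bounded measurable
function $\delta\ge0$ on $B\times B$ satisfies
\begin{equation}
\label{zero}
\delta(\xi,\xi')=\frac1p\sum_{l=0}^{p-1}\delta(p\xi+lp^m,\,p\xi'+lp^m)
\quad\text{almost everywhere.}
\end{equation}
By iteration, the mean of $\delta$ over $B\times B$ equals its mean over the
pairs with $\xi-\xi'\in p^nB$, for every $n$. If $\delta$ is the distance
between the values of a measurable map into a compact metric space, or a
bounded average of such distances, the latter means tend to zero by Lusin's
theorem. Then $\delta=0$ almost everywhere.

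\begin{lemma}
\label{l-codim}
$\dim_\cO\cV/\cV^0=1$.
\end{lemma}

\begin{proof}
Choose $\xi_1,\dots,\xi_N$ such that the $\omega(\cdot,\xi_l)$ form a basis of
$\cV$. Fix $\xi$ and put $\omega=\omega(\cdot,\xi)$. Let $\dot\omega\in\cV$ be
tangent at $\omega$ to the cone of decomposable vectors. This means that
$\dot\omega=\frac d{dt}\bigwedge^q(I+tA)\,\omega\big|_{t=0}$, where $A(z)$ is a
meromorphic function whose values are operators on $\cE$. We claim that
\begin{equation}
\label{tang}
\dot\omega\in\cV^0+\cO\,\omega.
\end{equation}

First we show that
\begin{equation}
\label{res}
[A(x)w_x,w_x]=0\quad\text{for all }x\in\Gamma\text{ outside a discrete set.}
\end{equation}
Exclude the poles of $A$ and of the coordinates of $\dot\omega$ in our basis,
and the exceptional points of Lemma~\ref{l-weyl}(b) for $\xi,\xi_1,\dots,\xi_N$.
Exclude also the points where $\sigma(\xi_l+x)=1$ for some $l$; they form a
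discrete set by~\eqref{sum}. Let $x$ be any other point with $w_x\ne0$. Put
$w^l=w(\xi_l+x)\in Y(x,\xi_l)$.

We have $w^l\ne0$. Otherwise Lemma~\ref{l-glue} with $g=0$ gives
$QE_x^{\xi_l}=cE_x^\xi$ and $cw_x=0$, although $QE_x^{\xi_l}\ne0$. Let $Z$ be
the span of $w_x,w^1,\dots,w^N$, and let $Y=Y(x,\xi)$. By~\eqref{J},
$Z\subset w_x^\perp$. Also $Y\subset w_x^\perp$, since $Y$ is Lagrangian. By
Lemma~\ref{l-glue}, $Y\cap Z=\bC w_x$. So there is a $q$-dimensional space
$Z'\supset Z$ with
$$
Y\cap Z'=\bC w_x,\qquad Y+Z'=w_x^\perp.
$$
Let $\nu'$ represent $Z'$. Since $Z'$ meets each $Y(x,\xi_l)$ nontrivially,
$\omega(x,\xi_l)\wedge\nu'=0$ for all $l$. Hence $\dot\omega(x)\wedge\nu'=0$.
Writing $\omega(x)=w_x\wedge y_2\wedge\dots\wedge y_q$, we obtain
$$
A(x)w_x\wedge y_2\wedge\dots\wedge y_q\wedge\nu'=0.
$$
This means that $A(x)w_x\in Y+Z'$, and~\eqref{res} is proved.

Multiplying $A$ and $\dot\omega$ by a scalar function, we may assume that $A$
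is entire and that~\eqref{res} holds for all $x\in\Gamma$. Then each function
$$
\Big(\frac1{x-z}-\frac1{x-i}\Big)[A(z)w_x,w_x]
$$
is entire, and on compact sets it is $O\big(|w_x|^2/(1+x^2)\big)$ uniformly in
$x$. By~\eqref{Theta}, the function $\tr\Theta(z)A(z)$ extends from the upper
half-plane to an entire function. Since
$\dot\omega\wedge\omega_+=\tr(\Theta A)\;\omega\wedge\omega_+$, we
get~\eqref{tang}.

Now work over an algebraic closure of $\cO$. Let $X$ be the Zariski closure of
the set of points $\omega(\cdot,\xi)$ in the projective space of $\cV$. These
points are dense in each irreducible component of $X$, and $X$ lies in the
Grassmannian. By~\eqref{tang}, the projection of $X$ to the projective space
of $\cV/\cV^0$ has zero differential at all these points. In characteristic
zero such a map is constant on each component. So the vectors
$\omega(\cdot,\xi)$ determine only finitely many lines in $\cV/\cV^0$.

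Put $\delta(\xi,\xi')=0$ if $\xi$ and $\xi'$ give the same line, and
$\delta(\xi,\xi')=1$ otherwise. By periodicity, $\delta$ is unchanged when both
points are shifted by $p^m$. By Lemma~\ref{l-tau}(a),(b), it is unchanged when
both are multiplied by $p$. Thus~\eqref{zero} holds, and there is only one
line, up to a null set. As the $\omega(\cdot,\xi)$ span $\cV$, the lemma
follows.
\end{proof}

\begin{lemma}
\label{l-inf}
For almost all real $x$, no vector of $\cV^0(x)$ represents a Lagrangian
subspace.
\end{lemma}

\begin{proof}
Suppose the contrary. The pairs $(x,N)$ such that $N$ is Lagrangian and is
represented by a vector of $\cV^0(x)$ form a real-analytic set. Such a set is a
countable union of connected analytic submanifolds (see~\cite{BM}), and $x$ is
not constant on one of them. So there is a real-analytic family $N(x)$ of such
subspaces over an interval. It extends holomorphically to a complex
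neighbourhood of a smaller compact interval $J$. Let $\nu(z)\in\cV^0(z)$
represent $N(z)$, and let $\Phi(z)\colon\bC^q\to N(z)$ be a holomorphic frame.

For $\im z>0$ we have $\nu(z)\wedge\omega_+(z)=0$, so $N(z)$ meets $Y_+(z)$
nontrivially. Fix $\xi$. There are $f_z\in\dom H^\xi$ and a unit vector
$k_z\in\bC^q$ with
$$
Q(H-z)f_z=0,\qquad y(f_z)=\Phi(z)k_z.
$$
The form $[\Phi(z)\,\cdot,\Phi(z')\,\cdot]$ is holomorphic in $(z,\bar z')$ and
vanishes for $z=\bar z'$. Dividing it by $z-\bar z'$ and using~\eqref{G2}, we
obtain
\begin{equation}
\label{gram}
\la Qf_z,Qf_{z'}\ra=\la G(z,\bar z')k_z,k_{z'}\ra,
\end{equation}
where the matrix $G$ is holomorphic in a full neighbourhood of $J\times J$. We
shall see that~\eqref{gram} makes the vectors $Qf_z$ too nearly dependent.

Let $\kappa(z)$ be the least singular value of $\tau(z)$ on $\cV(z)$. It is
continuous and $p^m$-periodic. On $\bR$ its square is bounded below by a
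positive multiple of the determinant of $\tau^*\tau$ compressed to $\cV(x)$.
This determinant is real-analytic, and by~\eqref{onto} it is not identically
zero. So $\log\kappa$ is integrable over a period. Apply the ergodic theorem
to the map $x\mapsto px$ of $\bR/p^m\bZ$. We get a constant $c_1$ such that
\begin{equation}
\label{erg}
\prod_{j=0}^{n-1}\frac{\kappa(p^jx)}{c_0}>e^{-c_1n}
\end{equation}
for all $x\in J$ outside a set whose measure tends to zero as $n\to\infty$.

Fix an integer $M\ge1$ with $p^M>e^{2c_1}$. For large $n$ there is $x\in J$
such that all the points $x_l=x+lp^{-n}$, $l=0,\dots,qM$, belong to $J$ and
satisfy~\eqref{erg}. Put $z_l=x_l+i\varepsilon$. Here
$0<\varepsilon<p^{-n}$ is so small that~\eqref{erg} holds at each $z_l$ and
Lemma~\ref{l-tau} applies at the points $p^jz_l$, $j<n$. Write $f^l=f_{z_l}$
and $k^l=k_{z_l}$. We have $y_0(f^l)\wedge\nu(z_l)=0$. Using~\eqref{step},
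\eqref{onto} and Lemma~\ref{l-tau}(c) $n$ times, we get
$|y_n(f^l)|\ge e^{-c_1n}|y_0(f^l)|$. On the edges $j\ge0$ we have
$f^l_j(t)=e(z_lt)f^l_j(0)$. So~\eqref{yn} gives
$$
\sum_{j\ge n}|f_j^l(0)|^2\ge c_2e^{-2c_1n},
$$
with $c_2>0$ independent of $n$. The exponentials $e(x_lt)$ are orthogonal on
$(0,p^n)$. Integrating over this part of each edge $j\ge n$, we obtain, for
any unit vector $(\alpha_l)$,
$$
\Big\|\sum_l\alpha_lQf^l\Big\|^2\ge e^{-4\pi}c_2\,e^{-2c_1n}.
$$
On the other hand, there are $qM+1$ numbers $\alpha_l$. So we can choose them
to satisfy the $qM$ equations
$\sum_l\alpha_l(z_l-x)^hk^l=0$, $h=0,\dots,M-1$. Expand $G$ in~\eqref{gram} at
the point $x$ with respect to its first variable. The terms of order less than
$M$ cancel, and so $\|\sum_l\alpha_lQf^l\|^2=O(p^{-nM})$. For large $n$ this is
a contradiction.
\end{proof}

\begin{proposition}
\label{p-det}
For almost all $\xi,\xi'\in B$ we have $Y(z,\xi)=Y(z,\xi')$ whenever $\im z>0$.
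\end{proposition}

\begin{proof}
For real $x$ consider the cone
$$
\cX(x)=\{\nu\in\cV(x)\setminus\{0\}:\ \nu\otimes\nu\otimes\bar\nu\in\cW(x)\}.
$$
It contains the vectors $\omega(x,\xi)$, so it spans $\cV(x)$ outside a
discrete set. Each of its elements represents a Lagrangian subspace. Indeed,
this property is expressed by the Pl\"ucker relations, which are quadratic in
$\nu$, and by the mutual orthogonality of the contractions of $\nu$ with
$(q-1)$-forms, which is bilinear in $\nu,\bar\nu$. After multiplication by
coordinates, all these become linear equations for
$\nu\otimes\nu\otimes\bar\nu$. They hold for the $\omega(x,\xi)$, hence on
$\cW(x)$. Since $\cW(x)\subset\cV(x)\otimes\cV(x)\otimes\overline{\cV(x)}$,
it follows from~\eqref{onto} that $\tau(x)$ maps $\cX(x)$ {\em onto} $\cX(px)$
for almost all $x$.

By Lemma~\ref{l-codim} there is a linear form $\lambda$ on $\cV(x)$ with kernel
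$\cV^0(x)$. By Lemma~\ref{l-inf}, for almost all $x$ it does not vanish on
$\cX(x)$. So the section $\cX_1=\{\nu\in\cX(x):\lambda(\nu)=1\}$ is compact,
and it meets each line of the cone. For $\nu,\nu'\in\cX_1$ put
$$
d_x(\nu,\nu')=\sup\{|\varphi(\nu-\nu')|:\ \varphi\text{ is linear on }\cV(x),\
|\varphi|\le1\text{ on }\cX_1\}.
$$
This is a continuous metric on the set of lines in $\cX(x)$. It is bounded by
$2$, does not depend on the choice of $\lambda$, and is measurable and
$p^m$-periodic in $x$. It is defined in terms of $\cV$, $\cV^0$ and $\cX$
only. Hence $\tau(x)$ is an isometry from $d_x$ to $d_{px}$. By
Lemmas~\ref{l-tau}(a) and~\ref{l-weyl}(b), the function
$$
\delta(\xi,\xi')=p^{-m}\int_0^{p^m}d_x\big(\omega(x,\xi),\omega(x,\xi')\big)\,dx
$$
satisfies~\eqref{zero}. So it vanishes almost everywhere. Then
$\omega(x,\xi)$ and $\omega(x,\xi')$ are proportional for almost all real $x$,
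and by analyticity for all complex $x$.
\end{proof}

\begin{theorem}
\label{th-comp}
If the defect of $\Psi$ is finite, then condition {\rm(iv)} of
Theorem~{\rm\ref{th-main}} holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{p-det} and Lemma~\ref{l-weyl}(c), the projection
$\Theta(z)$ is the same for almost all $\xi\in B$. By~\eqref{Theta} and
dominated convergence,
$$
\lim_{\varepsilon\to+0}2\pi\varepsilon\,\Theta(x+i\varepsilon)
=-[\,\cdot\,,w_x]\,w_x,\qquad x\in\Gamma.
$$
So for almost all $\xi,\xi'\in B$ and each $x\in\Gamma$ we have
$w(\xi+x)=\theta w(\xi'+x)$ with some $\theta$, $|\theta|=1$. (If
$\cE=\{0\}$, this is trivially true with $m=0$.)

By Lemma~\ref{l-glue} with $g=E_x^\xi$,
$$
PE_x^\xi+\theta QE_x^{\xi'}=cE_x^\xi.
$$
If $PE_x^\xi\ne0$, then $c=1$ and $QE^\xi_x=\theta QE_x^{\xi'}$. The case
$PE_x^{\xi'}\ne0$ is symmetric. If both vectors vanish, then
$\theta E_x^{\xi'}=cE_x^\xi$ and $|c|=1$. In all cases $QE_x^\xi$ and
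$QE_x^{\xi'}$ differ by a unimodular factor. In other words, for almost all
$\eta,\eta'\in\bQ_p$ in one coset of $B$, the sequences $\pi_+v(\eta)$ and
$\pi_+v(\eta')$ differ by a unimodular factor.

In particular, $|\widehat\Psi|$ is constant on $B$, and by~\eqref{cald} it is
zero there. So for almost all $\eta$ there is a largest $j$ with
$v_j(\eta)\ne0$. Let $\zeta$ be the first nonzero coordinate of this vector,
and put $\mu(\eta)=\zeta/|\zeta|$. Then $\mu(p\eta)=\mu(\eta)$, so $\mu$ is a
multiplier. If $v_0(\eta)\ne0$, this largest $j$ is nonnegative, and
$\bar\mu(\eta)v_0(\eta)$ is determined by $\pi_+v(\eta)$ taken up to a
unimodular factor. Hence $\widehat\Psi_0=\bar\mu\widehat\Psi$ is constant on
the cosets of $p^m\bZ_p$. This means that $\Psi_0$ is supported in
$p^{-m}\bZ_p$.
\end{proof}

Theorem~\ref{th-main} is now proved. We conjecture that {\em every ONWB with
finitely many generators satisfies its conditions}. The obstacle to a proof is
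visible above: when $\cE$ is infinite-dimensional, the spaces $\cV_n$ need not
stabilize.

\section{Compactly supported wavelet bases}
\label{s6}

It remains to list the compactly supported bases. Passing to $\Psi^{[m]}$, we
may assume that the support lies in $\bZ_p$. The operators $R_l=T_lD$,
$l=0,\dots,p-1$, are isometries of $L^2(\bZ_p)$. Their ranges
$L^2(l+p\bZ_p)$ are mutually orthogonal and span $L^2(\bZ_p)$. Let $\phi_1$ be
the characteristic function of $\bZ_p$.

Consider a unitary matrix of size $pN$,
\begin{equation}
\label{U}
U=\begin{pmatrix}A_0&\dots&A_{p-1}\\G_0&\dots&G_{p-1}\end{pmatrix},
\qquad A_l=\begin{pmatrix}p^{-1/2}&0\\b_l&B_l\end{pmatrix},
\end{equation}
where $A_l$ is of size $N\times N$ and $B_l$ is of size $(N-1)\times(N-1)$. We
call $U$ {\em admissible} if the map $\cB(X)=\sum_lB_lXB_l^*$ has spectral
radius less than $1$. Since $\cB$ preserves positivity, this is equivalent to
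$\cB^n(I)\to0$. For $N=1$ there is no condition.

\begin{theorem}
\label{th-list}
For every admissible matrix~\eqref{U} there is a unique vector-function
$\Phi=(\phi_1,\dots,\phi_N)^T$, with $\phi_2,\dots,\phi_N\in L^2(\bZ_p)$, such
that
\begin{equation}
\label{ref}
\Phi=\sum_{l=0}^{p-1}A_lR_l\Phi.
\end{equation}
The vector-function $\Psi=\sum_lG_lR_l\Phi$ has $(p-1)N$ components, generates
an ONWB, and comes from the MRA of multiplicity $N$ with scaling functions
$\phi_1,\dots,\phi_N$. Conversely, every vector-function which is supported in
$\bZ_p$ and generates an ONWB has this form.
\end{theorem}

\begin{proof}
For a word $\alpha=l_1\dots l_n$ put $R_\alpha=R_{l_1}\cdots R_{l_n}$ and
$B_\alpha=B_{l_1}\cdots B_{l_n}$. Let $U$ be admissible. Put
$h=\sum_lb_lR_l\phi_1$ and $\Phi'=(\phi_2,\dots,\phi_N)^T$. Equation~\eqref{ref}
reads $\Phi'=h+\sum_lB_lR_l\Phi'$. Since $U$ is unitary, $h$ has mean zero and
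Gram matrix $I-\cB(I)$. The function $R_\alpha h$ is supported in one coset of
$p^{|\alpha|}\bZ_p$, has mean zero, and is constant on the cosets of
$p^{|\alpha|+1}\bZ_p$. So the terms of the series
$\Phi'=\sum_\alpha B_\alpha R_\alpha h$ are orthogonal. Its sum solves the
equation, has mean zero, and has Gram matrix
$\sum_n\cB^n(I-\cB(I))=I$. The solution is unique because $\cB^n(I)\to0$.

Thus $\Phi$ is orthonormal. Let $K$ and $W$ be the spans of the components of
$\Phi$ and $\Psi$. As $U$ is unitary, $\Psi$ is orthonormal and
\begin{equation}
\label{KW}
\bigoplus_lR_lK=K\oplus W.
\end{equation}
Put $V_j=D^j\bigoplus_{a\in I_p}T_aK$. By~\eqref{KW},
$V_1=V_0\oplus\bigoplus_aT_aW$. The union of the $V_j$ is dense because
$\phi_1\in K$. If $f$ is compactly supported and $n$ is large, the projection
of $f$ onto $V_{-n}$ has the same norm as the projection of $D^nf$ onto $K$.
This norm tends to zero, since $D^nf\to0$ weakly. So $\bigcap_jV_j=\{0\}$, and
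$\Psi$ generates an ONWB.

Conversely, let $\Psi$ be supported in $\bZ_p$ and generate an ONWB. Let $W$ be
the span of its components, and put
$$
\cN=\bigoplus_\alpha R_\alpha W,\qquad K=L^2(\bZ_p)\ominus\cN.
$$
The basis elements with $j\ge0$ span $\bigoplus_aT_a\cN$, so
$V_0=\bigoplus_aT_aK$. From $\cN=W\oplus\bigoplus_lR_l\cN$ we get~\eqref{KW}.

Let us show that $K$ is finite-dimensional. The basis elements
$D^jT_a\psi^{(\nu)}$ with $j<0$ and $a\ne0$ vanish on $\bZ_p$. Hence $K$ lies
in the closed span of the $D^j\psi^{(\nu)}$, $j<0$. Let $P_K$ and $P_W$ be the
orthogonal projections onto $K$ and $W$. Then
$$
\tr R_1^*P_KR_1\le\sum_{j<0}\int_{|x|_p=1}|D^j\Psi(x)|^2dx\le r,
$$
because the dilates of the unit sphere are disjoint. By~\eqref{KW},
$P_K=R_1^*(P_K+P_W)R_1$. So $N=\dim K\le2r$, and~\eqref{KW} gives $r=(p-1)N$.

The function $\widehat\Psi$ is constant on $\bZ_p$, so it vanishes there
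by~\eqref{cald}. Thus $\int\Psi=0$ and $\phi_1\in K$. Extend $\phi_1$ to an
orthonormal basis $\Phi$ of $K$. Then~\eqref{KW} gives a unitary matrix of the
form~\eqref{U}. Iterate~\eqref{ref} $n$ times. We find that $\Phi'$ is the sum
of a function which is constant on the cosets of $p^n\bZ_p$ and of the function
$\sum_{|\alpha|=n}B_\alpha R_\alpha\Phi'$, which has mean zero on each of these
cosets. Therefore
\begin{equation}
\label{tail}
\tr\cB^n(I)=\int_{|\xi|_p>p^n}|\widehat\Phi(\xi)|^2\,d\xi\to0,
\end{equation}
and $U$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th-cons}}]
Let $\Psi_0$ be as in Theorem~\ref{th-main}(iv). For large $m$ the
vector-function $\Psi_0^{[m]}$ is supported in $\bZ_p$, and
Theorem~\ref{th-list} applies to it. So $p^mr=(p-1)N$, and $p-1$ divides $r$.
The multiplier carries the MRA of $\Psi_0^{[m]}$ to that of $\Psi^{[m]}$. The
left-hand side of~\eqref{tail} decays geometrically, which gives the last
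assertion.
\end{proof}

\begin{example}
Let $N=1$. Then~\eqref{ref} is the refinement equation of the Haar MRA. The
matrix $U=\big(p^{-1/2}e(kl/p)\big)_{k,l=0}^{p-1}$ gives the wavelets
$\chi_p(kx/p)\phi_1(x)$, $k=1,\dots,p-1$, of~\cite{Koz}.
\end{example}

\begin{example}
\label{ex2}
Let $p=2$, $N=2$, $0<\theta<1$ and $\vartheta=\sqrt{1-\theta^2}$. The matrix
$$
U=\frac1{\sqrt2}\begin{pmatrix}
1&0&1&0\\
\vartheta&\theta&-\vartheta&\theta\\
\theta&-\vartheta&-\theta&-\vartheta\\
0&1&0&-1
\end{pmatrix}
$$
is admissible, because $\cB(X)=\theta^2X$. For $x=\sum_{n\ge0}x_n2^n\in\bZ_2$
put $x'=(x-x_0)/2$. Then $\phi_2(x)=\vartheta\sum_{n\ge0}\theta^n(-1)^{x_n}$,
and
$$
\psi^{(1)}(x)=\theta(-1)^{x_0}-\vartheta\,\phi_2(x'),\qquad
\psi^{(2)}(x)=(-1)^{x_0}\phi_2(x').
$$
These wavelets are H\"older continuous of order $\log_2(1/\theta)$, which can
be arbitrarily large. They are not periodic, so they are not modifications of
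the Haar basis in the sense of~\cite{ES}. The map
$x\mapsto\sum_nx_n2^{-n-1}$ was used in~\cite{Koz} to compare $p$-adic and real
Haar functions. For $\theta=1/2$ it turns our wavelets into the piecewise
linear multiwavelets of B.~K.~Alpert~\cite{Al}. For an arbitrary $p$ one gets
$2(p-1)$ wavelets with the same properties, and H\"older order
$\log_p(1/\theta)$, by replacing $(-1)^{x_n}$ with $e(x_n/p)$ in $\phi_2$ and
completing the matrix $U$.
\end{example}

\end{document}
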